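\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\Fb}{\overline F}

\begin{document}

\title[Sharp thresholds for stable radial solutions]{Sharp thresholds for stable radial solutions to $(-\Delta)^m u=e^u$ in $\R^N$ with $m\geq 3$ and $N>2m$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35J91, 35B08, 35B35}
\keywords{polyharmonic equation, entire stable solution, optimal dimension}

\begin{abstract}
Huang and Ye proved that a radial solution to $(-\Delta)^mu=e^u$ in $\R^N$, $N>2m$, is stable when $\Delta^{m-1}u(0)$ is negative enough, the other initial data being fixed. We study whether stability is characterized by a threshold for $\Delta^{m-1}u(0)$. This is always so for even $m$. For odd $m\ge3$ it is false whenever $N\geq 4m$, and as $m\to\infty$ the transition occurs at $N=4m-\log_2(\frac{3e^2}{16\pi}m\ln^2m)+o(1)$. We also answer a question of Huang and Ye: for $m\geq3$, unstable entire radial solutions exist in every dimension $N>2m$. Finally, we find the optimal dimension $4m+2$ in their high-dimensional stability theorem for all odd $m\geq9$, and the asymptotically optimal dimension beyond which all nonincreasing radial solutions are stable.
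\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stability of entire radial solutions to
\begin{equation}\label{eq}
(-\Delta)^m u=e^u\quad\text{in }\R^N.
\end{equation}
Except when recalling earlier work, we assume $m\geq 3$ and $N>2m$.

\begin{defn}
The \emph{Morse index} of a solution $u$ is the supremum of the dimensions of the subspaces of $C_0^\infty(\R^N)$ on which the quadratic form
\begin{equation}\label{form}
\int_{\R^N}\varphi\,(-\Delta)^m\varphi\,dx-\int_{\R^N}e^u\varphi^2dx
\end{equation}
is negative definite. The solution is \emph{stable} if its Morse index is zero.
\end{defn}

A smooth radial solution is determined by its initial data
\begin{equation}\label{ivp}
\Delta^ku(0)=a_k,\qquad 0\leq k\leq m-1.
\end{equation}
We write $a'=(a_0,\dots,a_{m-2})$. The scaling $u(\lambda x)+2m\ln\lambda$ preserves stability and can be used to set $a_0=0$.

For $m=1$, there is no stable solution if $N\leq9$ by Farina \cite{F}, whereas the radial solutions are stable if $N\geq10$, see \cite{JL}. For $m=2$ and $a_0=0$, the radial picture is complete \cite{AGG,BF,DG}:
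\begin{itemize}
\item for $N\geq3$, the entire solutions correspond to a half-line $a_1\leq\beta_0$;
\item for $5\leq N\leq12$, the stable ones correspond to a smaller half-line $a_1\leq\beta_1$;
\item for $N\geq13$, all entire radial solutions are stable.
\end{itemize}
See \cite{GHYZ} for the extension to H\'enon weights, and \cite{FWY,HyY} for Liouville theorems for fractional powers $(-\Delta)^s$ with $s\le2$.

The study of $m\geq3$ was started by Farina and Ferrero \cite{FF}. They excluded stable solutions for $N\leq2m$ and asked whether any exist for $N>2m$. Huang and Ye \cite{HY} gave a positive answer. Their Theorems 1.1 and 1.2 state the following.
\begin{itemize}
\item For $N>2m$ and any $a'$, there is $\beta\in\R$ such that the radial solution is entire and stable whenever $a_{m-1}\leq\beta$.
\item For odd $m$, there is $N_0(m)$ such that, if $N\geq N_0(m)$, the radial solutions with $a_1,\dots,a_{m-1}\leq0$ are stable.
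\end{itemize}
They also asked whether all radial solutions are stable in high dimensions.

In view of the case $m=2$, the natural sharp form of their first theorem is the following threshold property.
\begin{itemize}
\item[(T)] \emph{For every $a'\in\R^{m-1}$ there is $\beta^*(a')\in\R$ such that the radial solution with data \eqref{ivp} is entire and stable if and only if $a_{m-1}\leq\beta^*(a')$.}
\end{itemize}
Our main result shows that its validity depends on the parity of $m$ and on a new critical dimension. Let $(x)_k=x(x+1)\cdots(x+k-1)$, and set
\[
n=\frac N2,\qquad \alpha=\frac{N-2m}4,\qquad \Lambda=(\alpha)_m^2,\qquad Q(z)=z\,(1-z)_{m-1}\,(n-1-z)_m.
\]
Thus $4^m\Lambda$ is the Hardy--Rellich constant.

\begin{thm}\label{main}
Let $m\geq3$ and $N>2m$.
\begin{itemize}
\item[(i)] If $m$ is even, then {\rm(T)} holds, and $\beta^*$ is concave and nonincreasing in each variable.
\item[(ii)] If $m$ is odd and $\Lambda\leq\max_{[0,1]}Q$, then {\rm(T)} holds.
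\item[(iii)] If $m$ is odd and $N\geq4m$, then {\rm(T)} fails: some stable solution becomes unstable when $a_{m-1}$ is lowered.
\item[(iv)] Let
\[
N_m=4m-\log_2\Big(\frac{3e^2}{16\pi}\,m\ln^2m\Big).
\]
For every $\e>0$ and all sufficiently large odd $m$, {\rm(T)} holds if $N\leq N_m-\e$ and fails if $N\geq N_m+\e$.
\end{itemize}
\end{thm}

So (T) is decided for all even $m$, and in all dimensions but at most one for each large odd $m$. For the remaining odd $m$, we do not close the gap between (ii) and (iii). For $m=3$ this gap is the single dimension $N=11$. Indeed $\Lambda/Q(\theta)$ increases with $N$ for $\theta\in(0,1)$, and $\Lambda=36=Q(3-\sqrt7)$ when $N=10$.

The question of Huang and Ye has a negative answer for every $m\geq3$.

\begin{thm}\label{index}
For any $m\geq3$ and $N>2m$, equation \eqref{eq} has entire radial solutions of arbitrarily large Morse index.
\end{thm}

Some restriction on the solutions is therefore needed in high dimensions. For the class considered in \cite{HY}, we obtain the best dimension.

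\begin{thm}\label{neg}
Let $m\geq3$ be odd. If $N\geq4m+2$, every radial solution with $a_1,\dots,a_{m-1}\leq0$ is stable. The solution with $a_1=\dots=a_{m-1}=0$ is unstable if $2m<N\leq4m$, and also if $N=4m+1$ and $m\geq9$.
\end{thm}

Hence the optimal $N_0(m)$ is $4m+2$ for odd $m\geq9$, and it is $4m+1$ or $4m+2$ for $m=3,5,7$. The solutions in Theorem \ref{neg} are decreasing, and so are all entire radial solutions when $m\le2$. Monotonicity alone turns out to be enough, for either parity.

\begin{thm}\label{mono}
Let $\kappa=6.39\ldots$ be the root in $(1,\infty)$ of $\kappa^\kappa=16(\kappa-1)^{\kappa-1}$. There is an absolute constant $C$ such that, for all $m\geq3$:
\begin{itemize}
\item[(i)] if $N\geq2\kappa m+C\ln m$, every nonincreasing entire radial solution is stable;
\item[(ii)] if $2m<N\leq2\kappa m-C\ln m$, some decreasing entire radial solution is unstable.
\end{itemize}
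\end{thm}

Theorem \ref{main}(i) rests on the comparison principle, as in the case $m=2$. For odd $m$ that principle is not available. We show that stability restores it in low dimensions, while for $N\geq4m$ the linearized equation can oscillate before stability is lost. This is close in spirit to the comparison of types of disconjugacy for linear equations, see \cite{E}. We also use solutions concentrating on spheres. Concentration on the zero set of a polyharmonic function is known for the prescribed $Q$-curvature equation, see \cite{HIM,HM}.

\medskip
We end this section with the two tools used throughout. For a radial solution $u$, write
\[
\rho=\frac{|x|^2}4=e^\tau,\qquad u(x)=U(\rho),\qquad V=e^U,\qquad y(\tau)=\rho^mV(\rho).
\]
Let $X$ be a sum of $2m-1$ independent exponential random variables with rates
\begin{equation}\label{rates}
1,\dots,m-1\quad\text{and}\quad n-1,\dots,n+m-2.
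\end{equation}
The product of these rates is $D:=(m-1)!\,(n-1)_m$, and $\mathbb E e^{zX}=zD/Q(z)$ for $\operatorname{Re}z<1$. Let $F$ be the distribution function of $X$ and $\Fb=1-F$. Note that $F$ is continuous, $F=0$ on $(-\infty,0]$, and $\Fb>0$. Define
\[
Af(\rho)=\frac1{(m-1)!}\int_0^1(1-s)^{m-1}s^{n-1}f(s\rho)\,ds,\qquad
If(\rho)=\frac{\rho^{m-1}}D\int_0^\rho F\Big(\ln\frac\rho s\Big)f(s)\,ds.
\]

\begin{lem}\label{integral}
The radial solution with data \eqref{ivp} is the unique solution of
\begin{equation}\label{volt}
U=\Psi+(-1)^mI(e^U),\qquad\text{where }\ \Psi(\rho)=\sum_{k=0}^{m-1}\frac{a_k\rho^k}{k!\,(n)_k}.
\end{equation}
Equivalently, $\Psi$ is the Taylor polynomial of order $m-1$ of $U$ at $0$, and
\begin{equation}\label{ode}
(-1)^mU^{(m)}=AV.
\end{equation}
\end{lem}

\begin{proof}
We have
\[
\Delta\rho^j=j(j+n-1)\rho^{j-1},\qquad A\rho^j=\frac{\rho^j}{(n+j)_m},\qquad I\rho^j=\frac{\rho^{j+m}}{(j+1)_m(n+j)_m}.
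\]
So for polynomial $f$, the function $If$ is both the radial solution of $\Delta^mw=f$ with zero data and the $m$-fold integral of $Af$ from $0$. By density, the same holds for continuous $f$. Uniqueness follows from Gronwall's lemma.
\end{proof}

In particular, a solution which is bounded above on bounded intervals is entire. For odd $m$ we have $U\leq\Psi$, so all radial solutions are entire, as shown in \cite{FF}.

For $\chi\in H^m(\R)$ and a positive measure $\nu$ on $\R$, let
\[
\omega(\xi)=\prod_{j=0}^{m-1}\big((\alpha+j)^2+\xi^2\big),\qquad \E(\chi)=\frac1{2\pi}\int_\R\omega|\widehat\chi|^2d\xi,\qquad \|\nu\|_*=\sup_{\E(\chi)\leq1}\int_\R\chi^2d\nu.
\]
We identify $y$ with the measure $y\,d\tau=\rho^{m-1}V d\rho$. The quantity $\|\nu\|_*$ is monotone and subadditive in $\nu$. Define $g$ by $\widehat g=1/\omega$. The function
\[
b(s)=\frac{e^{-\alpha s}(1-e^{-s})^{m-1}}{(m-1)!}\,\mathbf 1_{\{s>0\}}
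\]
has Laplace transform $1/(\alpha+z)_m$, so $g(\tau)=\int b(s)b(s+\tau)\,ds$. Hence $g$ is positive, even and log-concave, and so it decreases in $|\tau|$. Moreover
\begin{equation}\label{g}
\int_\R g=\frac1\Lambda,\qquad Dg(0)=\frac{(m)_{m-1}}{(n-m)_{m-1}},\qquad g(\tau)\geq g(0)e^{-\alpha|\tau|}.
\end{equation}
Observe that $Dg(0)\leq1$ exactly when $N\geq4m$.

\begin{lem}\label{stab}
\begin{itemize}
\item[(a)] An entire radial solution is stable if and only if $\|y\|_*\leq1$.
\item[(b)] If $\nu\neq0$ is finite, $\|\nu\|_*$ is the norm of the operator with kernel $g(\tau-\sigma)$ on $L^2(\nu)$, and
\begin{equation}\label{schur}
\frac1{\nu(\R)}\iint g(\tau-\sigma)\,d\nu\,d\nu\leq\|\nu\|_*\leq\sup_{\operatorname{supp}\nu}g*\nu\leq g(0)\,\nu(\R).
\end{equation}
\item[(c)] There is $C_0=C_0(m,N)$ such that every stable radial solution satisfies, for all $R>0$,
\begin{equation}\label{morrey}
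\int_0^RV\rho^{n-1}d\rho\leq\frac{R^{n-m}}{g(0)},\qquad U^{(m-1)}(R)\leq C_0R^{1-m}.
\end{equation}
If $m$ is even, then also $U^{(m-1)}<0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Y$ be a normalized spherical harmonic of degree $l$. Then
\[
\Delta(\rho^zY)=\Big(z-\frac l2\Big)\Big(z+n-1+\frac l2\Big)\rho^{z-1}Y.
\]
Consequently, at $\varphi=\rho^{-\alpha}\chi(\tau)Y$ the form \eqref{form} is a fixed positive multiple of
\begin{equation}\label{modes}
\E_l(\chi)-\int_\R y\chi^2d\tau,
\end{equation}
where $\E_l\geq\E$ is obtained from $\E$ by replacing $\alpha$ with $\alpha+l/2$. Orthogonal harmonics decouple, and $C_0^\infty(\R^N\setminus\{0\})$ is dense in $H^m(\R^N)$. This gives (a).

The function $g(\tau-\sigma)$ is the reproducing kernel of $(H^m(\R),\E)$. So if $\iota$ denotes the embedding into $L^2(\nu)$, then $\iota\iota^*$ has kernel $g(\tau-\sigma)$ and norm $\|\nu\|_*$. Testing with a constant and applying Schur's test gives (b).

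Take $\chi=g(\cdot-\ln R)$, for which $\E(\chi)=g(0)$. By (a) and \eqref{g}, we get the first bound in \eqref{morrey}. It implies $AV\leq C\rho^{-m}$, so $U^{(m-1)}$ has a finite limit at infinity by \eqref{ode}. This limit is nonpositive, since otherwise $U\to\infty$, against the first bound. Integrating \eqref{ode} over $(R,\infty)$ completes the proof.
\end{proof}

\section{A sharp existence result}

This section contains the proof of Theorem \ref{main}(i) and (ii). The odd case needs an inequality between two symbols.

\begin{lem}\label{symbol}
If $\Lambda\leq\max_{[0,1]}Q$, there is $\theta\in(0,1)$ such that $|Q(\theta+i\xi)|\geq\omega(\xi)$ for all $\xi\in\R$.
\end{lem}

\begin{proof}
We can write $\omega(\xi)^2=\prod_{k=0}^{2m-1}(p_k^2+\xi^2)$ and $|Q(\theta+i\xi)|^2=\prod_{k=0}^{2m-1}(q_k^2+\xi^2)$, where $p_k=\alpha+\lfloor k/2\rfloor$ and
\[
q_0=\theta,\qquad q_k=k-\theta\quad(1\leq k<m),\qquad q_k=k-\theta+2\alpha-1\quad(k\geq m).
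\]
For $k\geq m$ we have $q_k>p_k$, because $m\geq3$. For $1\leq k<m$, the difference $q_k-p_k=\lceil k/2\rceil-\theta-\alpha$ is nondecreasing in $k$. If $\alpha\leq\frac12$, the choice $\theta=\frac12$ gives $q_k\geq p_k$ for all $k$, and we are done.

Let $\alpha>\frac12$ and choose $\theta$ with $Q(\theta)\geq\Lambda$. Then $q_0q_1\leq\frac14<p_0p_1$. Moreover there is $k_0\geq2$ such that $q_k<p_k$ for $2\leq k<k_0$ and $q_k\geq p_k$ for $k\geq k_0$. The weights $w_k=p_k^2/(p_k^2+\xi^2)$ are nondecreasing, with $w_0=w_1$. By the convexity of $t\mapsto\frac12\ln(e^{2t}+\xi^2)$,
\[
\ln\frac{|Q(\theta+i\xi)|}{\omega(\xi)}\geq\sum_kw_k\ln\frac{q_k}{p_k}\geq w_{k_0}\sum_k\ln\frac{q_k}{p_k}=w_{k_0}\ln\frac{Q(\theta)}\Lambda\geq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
Fix $a'$, and let $\Sigma$ be the set of $a_{m-1}$ giving an entire stable solution. It is nonempty by \cite[Theorem 1.1]{HY}. We must show that $\Sigma$ is closed, bounded above, and preserved when $a_{m-1}$ is lowered.

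\medskip
{\it Case 1: $m$ is even.} By Lemma \ref{stab}(c), $\Sigma\subset(-\infty,0)$, and each stable solution lies below its Taylor polynomial of order $m-2$, which depends only on $a'$. By continuous dependence, the solution corresponding to a limit point of $\Sigma$ obeys the same bound. It is thus entire, and it is stable as a locally uniform limit of stable solutions.

Suppose that $\overline U\in C([0,\infty))$ satisfies $\overline U\geq\Psi+I(e^{\overline U})$. Monotone iteration starting from $\Psi$ shows that the solution of \eqref{volt} is entire and lies below $\overline U$. Hence lowering any $a_k$ preserves stability. We may also take $\overline U=(1-t)U_0+tU_1$, where $U_0,U_1$ are stable solutions and $0<t<1$. Since $e^{\overline U}\leq(1-t)e^{U_0}+te^{U_1}$, the set of stable data in $\R^m$ is convex. This proves (i).

\medskip
{\it Case 2: $m$ is odd.} All solutions are entire, so $\Sigma$ is closed. Let $\gamma=U^{(m-1)}(0)=a_{m-1}/(n)_{m-1}$ tend to $+\infty$, and put $R_\gamma=(2C_0/\gamma)^{1/(m-1)}$. On $[0,R_\gamma]$ the function $U\leq\Psi$ is bounded above uniformly in $\gamma$, so $U^{(m-1)}(R_\gamma)=\gamma-o(1)$. For a stable solution, \eqref{morrey} would give $U^{(m-1)}(R_\gamma)\leq\gamma/2$. Thus $\Sigma$ is bounded above.

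Now let $U$ be stable, and let $U_t$ be the solution with Taylor polynomial $\Psi-t\rho^{m-1}$, where $t>0$. It suffices to prove that $\phi=U-U_t$ is positive on $(0,\infty)$. With $f=e^U-e^{U_t}$, we have
\begin{equation}\label{diff}
\phi(\rho)=\frac{\rho^{m-1}}D\Big[tD-\int_0^\rho F\Big(\ln\frac\rho s\Big)f(s)\,ds\Big].
\end{equation}
Suppose that $\phi$ has a first positive zero $R_1$. Then $0<f<V\phi$ on $(0,R_1)$, and $\int_0^{R_1}f>tD$ because $F<1$. Choose $R<R_1$ with $\int_0^Rf=tD$. Then
\[
\phi(\rho)=\frac{\rho^{m-1}}D\int_0^R\Fb\Big(\ln\frac\rho s\Big)f(s)\,ds\qquad\text{for }\rho\leq R.
\]
With $\theta$ given by Lemma \ref{symbol}, set
\[
H(\tau)=\frac{e^{\theta\tau}\Fb(\tau)}D,\qquad p(\tau)=e^{(1+\theta)\tau}f(e^\tau)\mathbf 1_{\{\tau<\ln R\}},\qquad \chi=H*p,\qquad\zeta=g*p.
\]
Here $p\in L^2(\R)$, and $\chi,\zeta>0$. For $\tau<\ln R$ we have $\chi=\rho^{\theta+1-m}\phi$. Therefore $0\leq p<y\chi$ on $\R$. Also $H\in L^1(\R)$ and $\widehat H(\xi)=1/Q(\theta-i\xi)$, so Lemma \ref{symbol} yields $\E(\chi)\leq\E(\zeta)<\infty$. By the stability of $U$,
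\[
\E(\zeta)=\int p\,\zeta<\int y\chi\zeta\leq\sqrt{\E(\chi)\E(\zeta)}\leq\E(\zeta),
\]
a contradiction.
\end{proof}

\section{Failure of the threshold for $N\geq4m$}

Here $m$ is odd, and we prove Theorem \ref{main}(iii). Let $\nu$ be a nonnegative $L^1$ function or a finite positive combination of Dirac masses. The linearization of \eqref{diff} is the Volterra equation
\begin{equation}\label{lin}
\psi(\tau)=1-\frac1D\int_{-\infty}^\tau F(\tau-\sigma)\psi(\sigma)\,d\nu(\sigma).
\end{equation}
It has a unique bounded solution $\psi_\nu$. By Gronwall's lemma, $y\mapsto\psi_y$ is continuous from $L^1$ to $L^\infty$. We have $\psi_\nu(-\infty)=1$ and
\begin{equation}\label{S}
S(\nu):=\psi_\nu(+\infty)=1-\frac1D\int\psi_\nu\,d\nu,\qquad
\psi_\nu(\tau)=S(\nu)+\frac1D\int_\R\Fb(\tau-\sigma)\psi_\nu(\sigma)\,d\nu(\sigma).
\end{equation}
Our aim is to find a stable solution with $S(y)<0$.

Let $X'$ be $X$ without its summand of rate $1$. Then $e^\tau\Fb(\tau)=\mathbb E\min(e^\tau,e^{X'})$ and $\mathbb Ee^{X'}<\infty$. Hence
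\begin{equation}\label{tail}
e^\tau\Fb(\tau)\text{ is nondecreasing},\qquad\min(1,e^{-\tau})\leq\Fb(\tau)\leq C\min(1,e^{-\tau}).
\end{equation}

\begin{lem}\label{nonosc}
Let $y\in L^1(\R)$ be positive, with $\psi_y\geq0$. Then $\psi_y>0$ and
\begin{equation}\label{local}
\int_\R e^{-|\tau-\sigma|}y(\sigma)\,d\sigma\leq D\qquad\text{for all }\tau.
\end{equation}
If $N\geq4m$, then also $\|y\|_*<1$.
\end{lem}

\begin{proof}
Write $\psi=\psi_y$. As $S(y)\geq0$, \eqref{S} and \eqref{tail} show that $\psi>0$, that $e^\tau\psi$ is nondecreasing, and that
\begin{equation}\label{super}
\int_\R\Fb(\tau-\sigma)\psi(\sigma)y(\sigma)\,d\sigma\leq D\psi(\tau).
\end{equation}
By \eqref{lin}, $\psi$ is nonincreasing. Thus $\Fb(\tau-\sigma)\psi(\sigma)\geq e^{-|\tau-\sigma|}\psi(\tau)$, and \eqref{local} follows.

The function $b^2/g(0)$ has Laplace transform $(n-m)_{2m-1}/(n-m+z)_{2m-1}$. It is therefore the density of a sum of independent exponential variables with rates $n-m,\dots,n+m-2$. If $N\geq4m$, the first $m-1$ of these rates exceed the corresponding ones in \eqref{rates}, and the others coincide. Using the Cauchy--Schwarz inequality and $Dg(0)\leq1$, we get for $\tau\neq0$
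\[
D^2g(\tau)^2\leq D^2g(0)\int_{|\tau|}^\infty b^2<\Fb(|\tau|)=\Fb(\tau)\Fb(-\tau).
\]
The operator in Lemma \ref{stab}(b) is Hilbert--Schmidt with a positive symmetric kernel, so its norm is attained at some $\chi\geq0$ with $\int y\chi^2=1$. Since
\[
2\sqrt{\Fb(\tau-\sigma)\Fb(\sigma-\tau)}\,\chi(\tau)\chi(\sigma)\leq
\Fb(\tau-\sigma)\frac{\psi(\sigma)}{\psi(\tau)}\chi(\tau)^2+\Fb(\sigma-\tau)\frac{\psi(\tau)}{\psi(\sigma)}\chi(\sigma)^2,
\]
integration against $y(\tau)y(\sigma)$ and \eqref{super} give $\|y\|_*<1$.
\end{proof}

The next proof follows a branch of stable solutions, as in \cite{CR}. We write $(-\Delta)^{-m}$ for the Riesz potential.

\begin{prop}\label{branch}
Let $m\geq3$ be odd and $N\geq4m$. There is a stable radial solution of the form
\[
U=\ln\lambda-P(\rho)+Z,\qquad Z=(-\Delta)^{-m}V,
\]
where $P$ is a polynomial of degree $m-2$ with positive leading coefficient, such that $S(y)<0$.
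\end{prop}

\begin{proof}
Take $P=\rho$ if $m=3$, and $P=K(\rho-1)^2(1+\rho)^{m-4}$ with $K$ large if $m\geq5$. Consider
\begin{equation}\label{fix}
Z=\lambda(-\Delta)^{-m}(e^{-P+Z})
\end{equation}
in the space of continuous radial functions vanishing at infinity. The right side is smooth and compact in $Z$. The function $(1+e^\tau)y$, where $y=\lambda\rho^me^{-P+Z}$, depends continuously on $(\lambda,Z)$ in $L^1(\R)$. So $\|y\|_*$ and $\psi_y$ vary continuously too. Solutions with $\lambda\geq0$ are nonnegative and superharmonic, hence nonincreasing, and
\begin{equation}\label{Zsup}
\|Z\|_\infty=Z(0)=c_0\int_\R y\,d\tau,\qquad c_0=c_0(m,N).
\end{equation}

A solution with $\|y\|_*<1$ is nondegenerate. Indeed, $\zeta=(-\Delta)^{-m}(V\zeta)$ implies
\[
\|\zeta\|_{\dot H^m}^2=\int V\zeta^2dx\leq\|y\|_*\|\zeta\|_{\dot H^m}^2<\infty.
\]
By the implicit function theorem, there is a maximal continuous branch $Z_\lambda$, $0\leq\lambda<\lambda^*$, of solutions to \eqref{fix} with $Z_0=0$ and $\|y_\lambda\|_*<1$. As $V\geq\lambda e^{-P}$, \eqref{morrey} gives $\lambda^*<\infty$. Suppose for contradiction that $S(y_\lambda)\geq0$ along the whole branch.

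\medskip
{\it Step 1: $\psi_\lambda:=\psi_{y_\lambda}$ is positive for all $\lambda\in(0,\lambda^*)$.} Positivity holds for small $\lambda$, and it is a closed condition by Lemma \ref{nonosc}. Assume that it holds at $\lambda_0$. By \eqref{tail},
\[
\min(1,e^\sigma)\leq(1+e^\tau)\Fb(\tau-\sigma)\leq C(1+e^\sigma).
\]
So \eqref{S} and $S(y_\lambda)\geq0$ give, for all $\tau$,
\[
D(1+e^\tau)\psi_\lambda(\tau)\geq\int\min(1,e^\sigma)\psi_{\lambda_0}y_{\lambda_0}\,d\sigma-C\int(1+e^\sigma)|\psi_\lambda y_\lambda-\psi_{\lambda_0}y_{\lambda_0}|\,d\sigma.
\]
The right side is positive for $\lambda$ near $\lambda_0$, so the condition is also open.

\medskip
{\it Step 2: $\|Z_\lambda\|_\infty$ is bounded.} Let first $m\geq5$. By \eqref{morrey}, $\int_{1/2}^2\rho^{m-1}V d\rho\leq C_1$ and hence $\lambda\leq C_2\sqrt K$, where $C_1,C_2$ do not depend on $K\geq1$. For $K$ large, the bound $\|Z_\lambda\|_\infty\leq c_0(C_1+2)$ therefore forces the integral of $\rho^{m-1}V$ outside $[\frac12,2]$ to be at most $1$. Then $\|Z_\lambda\|_\infty\leq c_0(C_1+1)$ by \eqref{Zsup}. By continuity, this last bound holds on the whole branch.

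Let now $m=3$. Since $-Z'''=AV$ and $Z',Z''\to0$ at infinity,
\[
-\rho Z'(\rho)=\rho\int_\rho^\infty(s-\rho)AV(s)\,ds=\frac12\int_0^1(1-t)^2t^{n-4}G(t\rho)\,dt,
\]
where
\[
G(R)=R\int_R^\infty(s-R)V(s)\,ds=\int_{\ln R}^\infty\big(Re^{-\sigma}-R^2e^{-2\sigma}\big)y_\lambda(\sigma)\,d\sigma.
\]
For $x=Re^{-\sigma}\in(0,1)$ we have $x-x^2\leq\min(x,\frac4{25x})=\frac25e^{-|\sigma-\ln(5R/2)|}$. So $G\leq\frac25D$ by Step 1 and \eqref{local}. As $n\geq6$,
\[
0\leq-\rho Z'\leq\frac{2D}{5(n-3)_3}=\frac{4n(n+1)}{5(n-2)(n-3)}\leq\frac{14}5.
\]
It follows that $\frac15-e^\tau\leq(\ln y_\lambda)'\leq3-e^\tau$. This gives $\int_\R y_\lambda\leq C\int_0^1y_\lambda$, which is bounded by \eqref{local}. We conclude by \eqref{Zsup}.

\medskip
By compactness, $Z_\lambda$ converges along a sequence $\lambda\to\lambda^*$ to a solution of \eqref{fix} for which $\psi_y\geq0$. By Lemma \ref{nonosc}, this solution has $\|y\|_*<1$. The branch then extends beyond $\lambda^*$, a contradiction.
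\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $U$ be given by Proposition \ref{branch}, and let $U_t$ have Taylor polynomial $\Psi-t\rho^{m-1}$. Suppose that $U_t$ is stable for all small $t>0$. By \eqref{morrey},
\[
U_t^{(m-2)}(\rho)\leq U_t^{(m-2)}(R)+\frac{C_0R^{2-m}}{m-2}\qquad\text{for }\rho\geq R.
\]
The function $U^{(m-2)}$ has a negative limit at infinity. Taking $R$ large and then $t$ small, we get $U_t^{(m-2)}\leq-c<0$ on $[R,\infty)$. Thus $U_t\leq C-c'\rho$, with $C$ and $c'>0$ independent of $t$.

By \eqref{diff}, $(U-U_t)/(t\rho^{m-1})$ solves \eqref{lin} with density
\[
\widetilde y_t=\rho^m\int_0^1e^{sU+(1-s)U_t}ds.
\]
By dominated convergence, $\widetilde y_t\to y$ in $L^1(\R)$ as $t\to0$. So $S(\widetilde y_t)<0$ for small $t$. Since $U=O(\rho^{m-2})$, we obtain $U_t/\rho^{m-1}\to-tS(\widetilde y_t)>0$ as $\rho\to\infty$. This contradicts the upper bound on $U_t$.
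\end{proof}

\section{Solutions concentrating on spheres}

We now prove Theorem \ref{index} and Theorem \ref{main}(iv). Let $1\leq\ell\leq\frac{m-1}2$, with $\ell=1$ if $m$ is even. Fix $0<\rho_1<\dots<\rho_\ell$ and a polynomial $q$ of degree at most $m-1$. Put $\tau_i=\ln\rho_i$ and
\[
\Pi(\rho)=(1+\rho)^{m-1-2\ell}\prod_{i=1}^\ell(\rho-\rho_i)^2,\qquad\Psi_K=-K\Pi+\frac12\ln K+q.
\]

\begin{lem}\label{rings}
For $K$ large, the solution $U_K$ with Taylor polynomial $\Psi_K$ is entire. As $K\to\infty$, $y_K$ converges against bounded continuous functions to $\nu=\sum_i\rho_i^{m-1}M_i\delta_{\tau_i}$, where
\begin{equation}\label{masses}
\ln M_i=q(\rho_i)+\frac12\ln\frac{2\pi}{\Pi''(\rho_i)}-\frac{\rho_i^{m-1}}D\sum_{j<i}F(\tau_i-\tau_j)M_j.
\end{equation}
Moreover $\|y_K\|_*\to\|\nu\|_*$. Any positive numbers $M_1,\dots,M_\ell$ arise for a suitable $q$.
\end{lem}

\begin{proof}
The kernel $k(\rho,s)=\rho^{m-1}F(\ln\frac\rho s)/D$ of $I$ extends continuously to $[0,\infty)^2$, vanishes for $s\geq\rho$, and is at most $\rho^{m-1}/D$. By Laplace's method, we can fix a finite $B>e\limsup_{K\to\infty}\int_0^\infty e^{\Psi_K}d\rho$. Let $J$ be a neighborhood of $\{\rho_1,\dots,\rho_\ell\}$. If $K$ is large, then on any interval $[0,R)$ with $\int_0^RV_K\leq B$ we have
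\begin{equation}\label{off}
V_K(\rho)\leq\exp\big(-c_JK(1+\rho)^{m-1}\big)\qquad\text{for }\rho\notin J,
\end{equation}
where $c_J>0$ does not depend on $R$ or $K$.

We claim that one can take $R=\infty$. For odd $m$ this follows from $U_K\leq\Psi_K$. For even $m$, choose an interval $J$ around $\rho_1$ such that $Bk\leq\frac12$ on $J\times J$. As long as $\int_0^RV_K\leq B$, \eqref{off} gives $IV_K\leq1$ on $J\cap[0,R)$, whence
\[
\int_0^RV_K\leq e\int_0^\infty e^{\Psi_K}+o(1)<B.
\]
So the bound holds on the whole interval of existence, and $U_K$ is entire by \eqref{volt}.

The functions $IV_K$ are thus locally bounded and equicontinuous. Along a subsequence, they converge locally uniformly to some $W$. By \eqref{off} and Laplace's method, $V_K\,d\rho\to\sum_iM_i\delta_{\rho_i}$ with
\[
M_i=\sqrt{2\pi/\Pi''(\rho_i)}\;e^{q(\rho_i)+(-1)^mW(\rho_i)}.
\]
In turn $W=\sum_jk(\cdot,\rho_j)M_j$. This is \eqref{masses}, which determines the $M_i$ recursively, so the whole family converges. The convergence of $y_K$ follows from \eqref{off}. The norms converge because the set $\{\E(\chi)\leq1\}$ is uniformly bounded and uniformly Lipschitz. Finally, the values $q(\rho_i)$ can be prescribed freely.
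\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
Fix an integer $L$ and $\chi\in C_0^\infty(\R)$ with $\chi(0)=1$. Apply Lemma \ref{rings} with $\ell=1$, $\rho_1=1$ and $M_1>\E_L(\chi)$. For $K$ large, \eqref{modes} is negative for all $l\leq L$. Hence the Morse index exceeds $L$.
\end{proof}

\begin{lem}\label{atoms}
Let $m$ be odd. Suppose that a positive measure $\nu$ supported at no more than $\frac{m-3}2$ points satisfies $\|\nu\|_*<1$ and $S(\nu)<0$. Then {\rm(T)} fails.
\end{lem}

\begin{proof}
Write $\nu=\sum_{i<\ell}\rho_i^{m-1}M_i\delta_{\tau_i}$, and fix $\e_0>0$ with $\|\nu\|_*+\e_0g(0)<1$. We add a last point $\rho_\ell>\rho_{\ell-1}$ with $\rho_\ell^{m-1}M_\ell=\e_0$, and choose $q$ so that \eqref{masses} holds. Then $U_K$ is stable for $K$ large.

Replacing $q$ by $q-t\rho^{m-1}$ lowers $a_{m-1}$ and leaves $a'$ unchanged. The new masses satisfy
\[
\ln\frac{M_i(t)}{M_i}=-\rho_i^{m-1}\Big[t+\frac1D\sum_{j<i}F(\tau_i-\tau_j)\big(M_j(t)-M_j\big)\Big].
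\]
For $i<\ell$ they do not depend on $\rho_\ell$, and comparison with \eqref{lin} gives $M_i'(0)=-\rho_i^{m-1}M_i\psi_\nu(\tau_i)$. So we can fix a small $t>0$, independent of $\rho_\ell$, for which
\[
t+\frac1D\sum_{j<\ell}\big(M_j(t)-M_j\big)=tS(\nu)+o(t)<0.
\]
Then $M_\ell(t)/M_\ell\to\infty$ as $\rho_\ell\to\infty$. Fix $\rho_\ell$ such that $g(0)\rho_\ell^{m-1}M_\ell(t)>1$. By Lemmas \ref{stab} and \ref{rings}, the solution with the lowered datum is unstable for $K$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
Regard $N$ as a real variable. For $N=4m+O(\ln m)$, Stirling's formula gives
\begin{equation}\label{stirling}
\frac\Lambda D\sim\sqrt{\frac{3m}{16\pi}}\;2^{(N-4m)/2}=\frac{2^{(N-N_m)/2}}{e\ln m},\qquad\Lambda g(0)=O(\sqrt m).
\end{equation}
Uniformly in $N>2m$, the rates $r$ in \eqref{rates} satisfy
\begin{equation}\label{moments}
\mathbb EX=\sum r^{-1}=\ln m+O(1),\qquad\operatorname{Var}X=\sum r^{-2}=O(1).
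\end{equation}
With $\theta=1/\ln m$, it follows that $Q(\theta)/D=\theta\prod(1-\theta/r)\sim1/(e\ln m)$. Since $\Lambda/D$ increases with $N$, part (ii) applies for $N\leq N_m-\e$ and $m$ large.

By (iii), it remains to treat $N_m+\e\leq N\leq4m$. Define $\eta>0$ by $(1+\eta)^4=2^{\e/2}$, and let
\[
h=m^{-2/3},\qquad p=\frac{(1+\eta)^3h}{e\ln m},\qquad\nu_j=pD\sum_{i=1}^j\delta_{ih}\quad\text{for }0\leq j\leq j_*:=\frac{m-3}2.
\]
By \eqref{schur} and \eqref{stirling}, for $m$ large,
\[
\|\nu_j\|_*\leq pD\sum_{i\in\mathbb Z}g(ih)\leq\frac{pD}{h\Lambda}\big(1+h\Lambda g(0)\big)\leq\frac{1+o(1)}{1+\eta}<1.
\]
In view of Lemma \ref{atoms}, it suffices to show that some $S_j:=S(\nu_j)$ is negative. We use a discrete form of the classical $1/e$ oscillation argument for delay equations, see \cite{KC}.

Suppose that $S_j\geq0$ for all $j\leq j_*$, and let $\psi_i=\psi_{\nu_{j_*}}(ih)$. By \eqref{lin} and \eqref{S},
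\[
S_j-S_{j+1}=p\,\psi_{j+1},\qquad\psi_{j+1}=S_j+p\sum_{i\leq j}\Fb\big((j+1-i)h\big)\psi_i.
\]
By induction $\psi_i>0$, so $S_j$ is strictly decreasing. Let $L=\lfloor\frac{\ln m}{(1+\eta)h}\rfloor$ and $p'=p\Fb(Lh)$. Keeping only the last $L$ terms of the sum, we get
\begin{equation}\label{delay}
S_j-S_{j+1}\geq p'S_{j-L}\qquad\text{for }L\leq j<j_*.
\end{equation}
By \eqref{moments} and Chebyshev's inequality, $\Fb(Lh)\to1$. So $ep'L\geq1+\eta$ for $m$ large.

We claim that
\[
S_{j-L}\geq(1+\eta)^kS_j\qquad\text{for }(k+1)L\leq j\leq j_*.
\]
This is clear for $k=0$. If it holds for $k$, then \eqref{delay} gives
\begin{equation}\label{step}
S_{j+1}\leq\big(1-p'(1+\eta)^k\big)S_j\qquad\text{for }(k+1)L\leq j<j_*.
\end{equation}
For $j\geq(k+2)L$, using $1-x\leq e^{-x}$ and $e^x\geq ex$, we deduce
\[
S_{j-L}\geq e^{p'L(1+\eta)^k}S_j\geq(1+\eta)^{k+1}S_j,
\]
which proves the claim.

The least $k$ with $p'(1+\eta)^k>1$ is $O(\ln m)$. For this $k$ and $m$ large, $j=(k+1)L=O(m^{2/3}\ln^2m)$ is less than $j_*$. Then $S_j>0$, and \eqref{step} gives $S_{j+1}<0$, a contradiction.
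\end{proof}

\section{Stable solutions in high dimensions}

\begin{proof}[Proof of Theorem \ref{neg}]
By scaling, let $a_0=0$. The relevant quantity is
\[
\Theta=(m-1)!\,(n)_m\,g(0)=\frac{(m)_{m-1}}{(n-m)_{m-1}}\cdot\frac{n+m-1}{n-1},
\]
which decreases with $N$.

\medskip
{\it Stability.} Write $U=\Psi-W$ with $W=IV\geq0$. By assumption $\Psi$ is nonincreasing. By the definition of $I$, the function $W/\rho^{m-1}$ is nondecreasing. Hence
\[
U(s\rho)\geq\Psi(\rho)-s^{m-1}W(\rho)\qquad\text{for }0\leq s\leq1.
\]
Since $W'$ is the $(m-1)$-fold integral of $AV$, there is a probability measure $\mu$ on $[0,1]$, depending only on $m$ and $N$, such that
\[
W'(\rho)=\frac{\rho^{m-1}}{(m-1)!\,(n)_m}\int_0^1V(s\rho)\,d\mu(s).
\]
Applying this linear identity to $\rho^{m-1}$ in place of $V$, we find
\[
\delta:=\int_0^1s^{m-1}d\mu=\frac{(m-1)!\,(n)_m}{(m)_{m-1}(n+m-1)_m}<\binom{2m-2}{m-1}^{-1}\leq\frac16.
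\]
By Jensen's inequality, $(m-1)!\,(n)_mW'\geq\rho^{m-1}e^{\Psi-\delta W}=\rho^{m-1}Ve^{(1-\delta)W}$. So by \eqref{schur},
\[
\|y\|_*\leq g(0)\int_0^\infty\rho^{m-1}V d\rho\leq\Theta\int_0^\infty W'e^{-(1-\delta)W}d\rho\leq\frac\Theta{1-\delta}.
\]
At $N=4m+2$ we have $\Theta=\frac{3m}{4m-2}$. Thus $\Theta\leq\frac56$ if $m\geq5$ and $N\geq4m+2$. If $m=3$ and $N\geq15$, then $\Theta\leq\frac{304}{429}<\frac56$. If $m=3$ and $N=14$, then $\Theta=\frac9{10}$ and $\delta=\frac{14}{165}<\frac1{10}$. In all cases $\|y\|_*<1$.

\medskip
{\it Instability.} Let all $a_k=0$. Then $V\leq1$, so $W\leq t:=\rho^m/(m!\,(n)_m)$ and
\[
y\,d\tau\geq(m-1)!\,(n)_m\,e^{-t}dt.
\]
Under the probability measure $e^{-t}dt$, the variance of $\tau=\frac1m\ln t+\text{const}$ is $\pi^2/(6m^2)$. Evaluating Beta integrals, we also have
\[
g(0)-g(\tau)=\frac12\|b(\cdot+\tau)-b\|_{L^2}^2\leq\frac{\tau^2}2\int (b')^2=\frac{\tau^2}2\cdot\frac{\alpha(\alpha+m-1)}{2m-3}\,g(0).
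\]
The lower bound in \eqref{schur} therefore gives
\[
\|y\|_*\geq\Theta(1-\eta),\qquad\eta=\frac{\pi^2\alpha(\alpha+m-1)}{6m^2(2m-3)}.
\]
If $N\leq4m$, then $\Theta>\frac32$ and $\eta\leq\frac{\pi^2(3m-2)}{24m(2m-3)}<\frac13$, so the solution is unstable.

Let $N=4m+1$. From $\big(\frac j{j+1/2}\big)^2\geq\frac{j-1/4}{j+3/4}$ for $m\leq j\leq2m-2$, we get
\[
\Theta^2\geq\frac{(6m-1)^2}{(4m-1)(8m-5)}>\frac98,\qquad\text{while}\quad\eta<\frac{\pi^2}{8(2m-3)}.
\]
For $m=9$ this gives $\Theta>1.094$ and $\eta<0.083$. For $m=11$ it gives $\Theta>1.08$ and $\eta<0.065$. For $m\geq13$ it gives $\Theta>1.06$ and $\eta<0.054$. In each case $\Theta(1-\eta)>1$.
\end{proof}

Theorem \ref{mono} relies on a universal pointwise bound.

\begin{lem}\label{point}
Every nonincreasing entire radial solution satisfies
\[
\rho^mV(\rho)\leq e\,m\ln(m+1)\,(m)_m\,(n)_m.
\]
\end{lem}

\begin{proof}
We first note that if $w\in C^m([s_1,s_2])$, then
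\begin{equation}\label{legendre}
(s_2-s_1)^m\min|w^{(m)}|\leq(m)_m\int_{s_1}^{s_2}|w'|.
\end{equation}
Indeed, we may assume that the interval is $[0,1]$ and that $w^{(m)}$ has constant sign. Let $\chi(s)=s^{m-1}(1-s)^{m-1}$. Then $|\int w^{(m)}\chi|=|\int w'\chi^{(m-1)}|$ and $\int\chi=(m-1)!/(m)_m$. Also $\chi^{(m-1)}/(m-1)!$ is, up to sign, a shifted Legendre polynomial, so it is bounded by $1$ on $[0,1]$. This gives \eqref{legendre}.

Fix $\rho>0$ and $d=m\ln(m+1)$. Put $s_0=\rho$ and $s_j=\min\{s\geq0:U(s)\leq U(\rho)+jd\}$ for $j\geq1$, so that $s_j=0$ for $j$ large. If $s_j>0$, then $U$ drops by at most $d$ on $[s_{j+1},s_j]$. On this interval, monotonicity and \eqref{ode} give $|U^{(m)}|\geq e^{jd}V(\rho)/(n)_m$. By \eqref{legendre},
\[
s_j-s_{j+1}\leq\Big(\frac{d\,(m)_m(n)_m}{V(\rho)}\Big)^{1/m}(m+1)^{-j}.
\]
We sum over $j$ and use $(1+\frac1m)^m\leq e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
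Let $\Phi(s)=s\ln s-(s-1)\ln(s-1)-\ln16$. Then $\Phi(\kappa)=0$ and $\Phi'\geq\ln\frac76$ on $(1,7]$. By Stirling's formula, uniformly for $m+\frac12\leq n\leq7m$,
\begin{equation}\label{Phi}
\ln\frac\Lambda{(m)_m(n)_m}=m\Phi\Big(\frac nm\Big)+O(\ln m),\qquad\ln\big(4^mDg(0)\big)=-m\Phi\Big(\frac nm\Big)+O(\ln m).
\end{equation}

(i) For each $m$, the ratio $\Lambda/(n)_m$ increases to infinity with $n$. So Lemma \ref{point} and \eqref{Phi} give $y\leq\Lambda$ for $N\geq2\kappa m+C\ln m$, if $C$ is large enough. Since $\omega\geq\Lambda$, the solution is stable.

(ii) Let $T$ be the monic Chebyshev polynomial of degree $m-2$ for the interval $[0,1]$. Then $|T|\leq2\cdot4^{2-m}$ on $[0,1]$, and $T>0$ on $(1,\infty)$. Set
\[
\lambda=\frac{4^{m-2}(m-2)!\,(n-1)_m}8=\frac{4^mD}{128(m-1)},\qquad\mathcal C=\{f\in L^1(0,\infty):0\leq f\leq e^{-\rho/2}\}.
\]
For $f\in\mathcal C$, define $w$ by the conditions $w(0)=0$, $w'=-1$ at the zeros of $T$, and
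\[
w^{(m-1)}(\rho)=-\lambda\int_0^\rho Af\quad(m\text{ odd}),\qquad w^{(m-1)}(\rho)=-\lambda\int_\rho^\infty Af\quad(m\text{ even}).
\]
Since $\int_0^\infty Af=\frac1{(n-1)_m}\int_0^\infty f$, we have $-2\lambda/(n-1)_m\leq w^{(m-1)}\leq0$. The remainder formula for interpolation gives
\[
w'(\rho)+1=\frac{w^{(m-1)}(s)}{(m-2)!}\,T(\rho)\qquad\text{for some }s\geq0.
\]
Thus $|w'+1|\leq\frac12$ on $[0,1]$, and $w'\leq-1$ on $(1,\infty)$.

The map $f\mapsto e^w$ therefore sends $\mathcal C$ into itself. It is continuous in $L^1$, and its image is relatively compact, because it consists of monotone functions dominated by $e^{-\rho/2}$. By Schauder's theorem it has a fixed point. By Lemma \ref{integral}, $U=\ln\lambda+w$ is then a decreasing entire solution, with $V\geq\lambda e^{-3/2}$ on $[0,1]$.

If this solution is stable, \eqref{morrey} gives $\lambda g(0)\leq e^{3/2}n$. By \eqref{Phi}, this is false for $N\leq2\kappa m-C\ln m$ when $C$ is large enough.
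\end{proof}

\begin{thebibliography}{99}

\bibitem{AGG} G. Arioli, F. Gazzola and H.-Ch. Grunau, Entire solutions for a semilinear fourth order elliptic problem with exponential nonlinearity, {\it J. Differential Equations} 230 (2006), 743--770.

\bibitem{BF} E. Berchio, A. Farina, A. Ferrero and F. Gazzola, Existence and stability of entire solutions to a semilinear fourth order elliptic problem, {\it J. Differential Equations} 252 (2012), 2596--2616.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems, {\it Arch. Rational Mech. Anal.} 58 (1975), 207--218.

\bibitem{DG} L. Dupaigne, M. Ghergu, O. Goubet and G. Warnault, The Gel'fand problem for the biharmonic operator, {\it Arch. Ration. Mech. Anal.} 208 (2013), 725--752.

\bibitem{E} U. Elias, Comparison theorems for disfocality and disconjugacy of differential equations, {\it SIAM J. Math. Anal.} 15 (1984), no.~5.

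\bibitem{F} A. Farina, Stable solutions of $-\Delta u=e^u$ on $\R^N$, {\it C. R. Math. Acad. Sci. Paris} 345 (2007), 63--66.

\bibitem{FF} A. Farina and A. Ferrero, Existence and stability properties of entire solutions to the polyharmonic equation $(-\Delta)^mu=e^u$ for any $m\geq1$, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016), 495--528.

\bibitem{FWY} M. Fazly, J. Wei and W. Yang, Classification of finite Morse index solutions of higher-order Gelfand--Liouville equation, arXiv:2006.06089.

\bibitem{GHYZ} Z. Guo, X. Huang, D. Ye and F. Zhou, Qualitative properties of H\'enon type equations with exponential nonlinearity, arXiv:2012.13531.

\bibitem{HY} X. Huang and D. Ye, Existence of stable solutions to $(-\Delta)^mu=e^u$ in $\R^N$ with $m\geq3$ and $N>2m$, arXiv:1509.04314.

\bibitem{HIM} A. Hyder, S. Iula and L. Martinazzi, Large blow-up sets for the prescribed $Q$-curvature equation in the Euclidean space, arXiv:1610.06820.

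\bibitem{HM} A. Hyder and L. Martinazzi, Gluing metrics with prescribed $Q$-curvature and different asymptotic behaviour in high dimension, arXiv:1804.09261.

\bibitem{HyY} A. Hyder and W. Yang, Classification of stable solutions to a non-local Gelfand--Liouville equation, arXiv:2003.03071.

\bibitem{JL} D. D. Joseph and T. S. Lundgren, Quasilinear Dirichlet problems driven by positive sources, {\it Arch. Rational Mech. Anal.} 49 (1973), 241--269.

\bibitem{KC} R. G. Koplatadze and T. A. Chanturiya, Oscillating and monotone solutions of first-order differential equations with deviating argument, {\it Differentsial'nye Uravneniya} 18 (1982), 1463--1465.

\end{thebibliography}

\end{document}
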